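\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,url}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\Ll}{\mathbb L}
\newcommand{\s}{\mathbb S}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Mmb}{\overline{\mathcal M}}
\newcommand{\Mrt}{\mathcal M^{\mathrm{rt}}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Xx}{\mathcal X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
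\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title[Cohomology of moduli spaces in genus three]
{Cohomology of moduli spaces in genus three\\ via weights and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a conjecture on Galois representations of small weight, Bergstr\"om and Faber determined the Euler characteristics of $\Mmb_{3,n}$ and $\Mm_{3,n}$ for $n\le14$ and of the local systems $\V_\lambda$ on $\Aa_3$ for $|\lambda|\le16$. We give a simpler proof. A weight bound and Poincar\'e duality leave at most nine unknown integers for each local system. Counts of curves over the fields with at most $13$ elements determine them, and the independence of the resulting equations is verified by hand.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

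The moduli space $\Mm_{3,n}$ has dimension $n+6$, but for every $n$ it is fibred over the six-dimensional space $\Mm_3$. We use this fact to simplify the proof of the main results of Bergstr\"om and Faber \cite{BF}.

Chenevier and Lannes \cite{CL} showed that there are just eleven algebraic cuspidal automorphic representations of the groups $\PGL_m$ of level one and motivic weight at most $22$. The Langlands correspondence predicts a matching list of Galois representations (Conjecture~\ref{conj}). Under this hypothesis, Bergstr\"om and Faber determined the $\s_n$-equivariant Euler characteristics of $\Mmb_{3,n}$ and $\Mm_{3,n}$ for $n\le14$, and those of the local systems of weight at most $16$ on $\Aa_3$, as virtual Galois representations. They regard the multiplicities of the predicted representations as unknowns. Equations come from the known groups $H^0$ and $H^2$, from integer-valued Euler characteristics, and from an enumeration of the curves of genus three over all fields with at most $25$ elements. The independence of the equations is found by computation. For $n=14$ there is one equation too few, and the gap is closed by treating $\Aa_3$ first.

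Many of these unknowns need no equations. In passing from $n-1$ to $n$ marked points, the only new contribution is the cohomology of the local systems of weight $n$ on $\Mm_3$, which has weights at most $n+11$. So $H^i(\Mmb_{3,n})$ is already known for $i\ge n+12$, and hence, by duality, for $i\le n$. Up to duality only six degrees remain, and for $n\le14$ they contain at most nine unknown multiplicities.

This gives one argument for all $n\le14$ (Theorem~\ref{thm-M}). It does not use integer-valued Euler characteristics, the description of $H^2$, or any result about $\Aa_3$. Its linear algebra consists of three congruences modulo $17$. The result for $\Aa_3$ follows in weight at most $14$, and in weight $16$ the same method leaves at most four unknowns, where \cite{BF} has up to twelve (Theorem~\ref{thm-A}). We still take counts of curves as input, but only for $q\le13$. As there are about $q^6$ curves over $\F_q$, this is less than two percent of the enumeration used in \cite{BF}. We prove that these existing counts determine the answer through an explicit procedure; we have not recomputed the tables that accompany \cite{BF}.

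The interpolation method, and the use of unirationality and of the Faltings--Chai theorem to exclude representations, are taken from \cite{BF}; see also the survey \cite{Lar}. The recovery of low weights from high weights by duality appears in \cite{vdBE} and \cite{BFP}. The closest precedent for our reduction is a lemma of Canning, Larson, and Payne \cite[Lemma~3.1]{CLP}, which they credit in part to Petersen. It shows that the pure cohomology of $\Mm_{g,n}$ in degrees at most $n$ comes from fewer points. Local systems are also used for the recent computations in genus four in \cite{BCPS}. By other methods, the results of \cite{BF} have been made unconditional for $n\le11$ in \cite{CLP}, and for $\Aa_3$ by Ta\"ibi \cite{Tai}, who uses the stable trace formula.

\section{Galois representations of small weight}\label{sec-galois}

Fix a prime $\ell$. As in \cite{BF}, it has to differ from the characteristics of the fields over which we count, so we take $\ell>13$. We work in the Grothendieck ring of $\ell$-adic representations of $\Gal(\overline\Q/\Q)$ and write $F_q$ for a geometric Frobenius element. The class $\Ll=\Q_\ell(-1)$ has weight $2$ and Hodge--Tate weight $1$.

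Let $S[k]$ be the representation attached to the cusp forms of weight $k$ for $\SL_2(\Z)$, and $S[j,k]$ the one attached to the cusp forms of type $\Sym^j\otimes\det^k$ for $\Sp_4(\Z)$; see \cite{Del71,Wei}. The list of \cite[Theorem~F]{CL} corresponds to the irreducible representations
\begin{equation}\label{eq-list}
\begin{gathered}
1,\quad S[12],\quad S[16],\quad S[18],\quad S[20],\quad S[22],\\
S[6,8],\quad S[4,10],\quad S[8,8],\quad S[12,6],\quad \Sym^2S[12].
\end{gathered}
\end{equation}
The Hodge--Tate weights are $0,k-1$ for $S[k]$; they are $0,k-2,j+k-1,j+2k-3$ for $S[j,k]$; and they are $0,11,22$ for $\Sym^2S[12]$. Each $\phi$ in the list is pure, its weight $w(\phi)$ is its largest Hodge--Tate weight, and $\phi^\vee=\Ll^{-w(\phi)}\phi$. Our hypothesis is the pure case of \cite[Conjecture~3.2]{BF}.

\begin{conj}\label{conj}
Let $W$ be an irreducible representation that is unramified outside $\ell$, crystalline at $\ell$ with non-negative Hodge--Tate weights, and pure of weight at most $22$. Then $W\cong\Ll^k\phi$ for some $k\ge0$ and some $\phi$ in \eqref{eq-list}.
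\end{conj}

\begin{dfn}
Let $R$ be the free $\Z[\Ll]$-module spanned by \eqref{eq-list}, and let $R'=\Z+\Ll R$. The \emph{weights} of an element of $R$ are the weights of the $\Ll^k\phi$ that occur in it with non-zero multiplicity. A class $x$ is \emph{$d$-symmetric} if $x=\Ll^dx^\vee$.
\end{dfn}

Note that $R'$ is a $\Z[\Ll]$-submodule of $R$, and that the product of a $d$-symmetric and a $d'$-symmetric class is $(d+d')$-symmetric.

Cohomology is always taken after base change to $\overline\Q$, and $e_c$ denotes the alternating sum of the groups $H^i_c$. If $\s_n$ acts and $\mu$ is a partition of $n$, then $e_{c,\mu}$ denotes the alternating sum of the multiplicity spaces of the irreducible representation indexed by $\mu$.

\begin{lem}\label{lem-shape}
Assume Conjecture~\ref{conj}. For $n\le16$, the class $e_{c,\mu}(\Mmb_{3,n})$ is an $(n+6)$-symmetric element of $R$. For $n\le14$, it lies in $R'$.
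\end{lem}

\begin{proof}
The stack $\Mmb_{3,n}$ is smooth and proper over $\Z$ of relative dimension $d=n+6\le22$. Hence $H^i$ is pure of weight $i$, unramified outside $\ell$, and crystalline at $\ell$, and its Hodge--Tate weights are the $p$ with $h^{p,i-p}\ne0$; see \cite{vdBE} and \cite[Corollary~8.12]{vdB} for the case of stacks. The conjecture applies for $i\le d$. Poincar\'e duality gives the symmetry and shows that the remaining groups also lie in $R$.

If some $\phi\ne1$ occurs without a factor $\Ll$, then $\Mmb_{3,n}$ carries a non-zero holomorphic form of degree $w(\phi)>0$. Now a smooth plane quartic $C$ is the only quartic through $14$ general points of $C$, because $h^0(C,\mathcal O(4))=14$. So there is a dominant rational map from $(\mathbb P^2)^{14}$ to $\Mm_{3,14}$, and hence to $\Mm_{3,n}$ for $n\le14$. This rules out such a form.
\end{proof}

\section{Moduli spaces}

\subsection{Local systems}\label{sec-local}
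Let $\V$ be the local system on $\Mm_g$ or $\Aa_g$ formed by the first cohomology groups of the fibres of the universal family. A partition $\lambda$ with at most $g$ parts defines a symplectic local system $\V_\lambda\subset\V^{\otimes|\lambda|}$. It is pure of weight $|\lambda|$ and satisfies $\V_\lambda^\vee=\Ll^{-|\lambda|}\V_\lambda$. If $\lambda$ has more than $g$ parts, put $\V_\lambda=0$. The monodromy group of $\V$ is $\Sp_{2g}(\Z)$, so the non-zero $\V_\lambda$ are geometrically irreducible and pairwise non-isomorphic. We abbreviate
\[
e_\lambda=e_c(\Mm_3,\V_\lambda).
\]
By Deligne's theorem \cite[Corollaire~3.3.4]{Del80},
\begin{equation}\label{eq-deligne}
H^i_c(\Mm_3,\V_\lambda)\ \text{ and }\ H^i_c(\Aa_3,\V_\lambda)\ \text{ have weights at most }\ |\lambda|+i.
\end{equation}

\subsection{Curves with rational tails}
For $g\ge2$, let $\Mrt_{g,n}\subset\Mmb_{g,n}$ be the open locus of curves with a smooth component of genus $g$. The following lemma is standard. We write $\mu'$ for the transpose of $\mu$.

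\begin{lem}\label{lem-rt}
For each partition $\mu$ of $n$, there are explicit $a_{\mu,\nu}\in\Z[\Ll]$ such that
\begin{equation}\label{eq-rt}
e_{c,\mu}(\Mrt_{g,n})=(-1)^ne_c(\Mm_g,\V_{\mu'})+\sum_{|\nu|<n}a_{\mu,\nu}\,e_c(\Mm_g,\V_\nu),
\end{equation}
and $a_{\mu,\nu}$ is $(n-|\nu|)$-symmetric. A formula of the same shape, without the symmetry, holds for $\Mm_{g,n}$.
\end{lem}

\begin{proof}
We compute the Euler characteristic of the fibres over $\Mm_g$ as a virtual local system. The Leray spectral sequence then gives the formulas.

The fibre of $\Mm_{g,n}$ over $C$ is the space of $n$ distinct points on $C$. If $\sigma\in\s_n$ has $k_i$ cycles of length $i$, its trace on the Euler characteristic of this fibre is
\[
\prod_i\prod_{j=0}^{k_i-1}(N_i-ij),\qquad\text{where}\quad\sum_{i\mid r}N_i=1-\psi^r\V+\Ll^r
\]
and $\psi^r$ is the Adams operation (\emph{cf.}~\cite{Get99}). Indeed, over a finite field $N_i$ counts the points of $C$ of exact degree $i$, and the product counts the configurations on which Frobenius acts as $\sigma$. The part of degree $n$ in $\V$ is $\prod_i(-\psi^i\V)^{k_i}$. By the Frobenius character formula, its $\mu$-component is $(-1)^n$ times the Schur functor of $\V$ indexed by $\mu'$. This Schur functor is the sum of $\V_{\mu'}$ and terms $\Ll^k\V_\nu$ with $|\nu|=n-2k<n$; see \cite[Section~17.3]{FH}. This proves the assertion for $\Mm_{g,n}$.

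The fibre of $\Mrt_{g,n}$ is the Fulton--MacPherson space $C[n]$; see \cite{FM}. Its additional strata are products of a configuration space of fewer than $n$ points with spaces $\Mm_{0,m}$, whose equivariant Euler characteristics are explicit polynomials in $\Ll$ by \cite{Get95}. Its $\mu$-component therefore has the form $(-1)^n\V_{\mu'}+\sum_{|\nu|<n}a_{\mu,\nu}\V_\nu$. Since $C[n]$ is smooth and proper of dimension $n$, this class is $n$-symmetric. Comparing the coefficients of $\V_\nu$ gives $a_{\mu,\nu}=\Ll^{n-|\nu|}a_{\mu,\nu}^\vee$.
\end{proof}

\subsection{Genus at most two}\label{sec-low}
We need the same results in lower genus as \cite{BF}. Local systems of odd weight on $\Aa_g$ have no cohomology. In even weight, by \cite{Del71} and \cite[Theorem~2.1]{Pet15},
\begin{align*}
e_c(\Aa_1,\V_a)&=-S[a+2]-1,\\
e_c(\Aa_2,\V_{a,b})&=-S[a-b,b+3]+s_{a-b+2}-s_{a+b+4}\,(S[a-b+2]+1)\,\Ll^{b+1}\\
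&\qquad+\begin{cases}S[b+2]+1&\text{if $a$ is even,}\\-S[a+3]&\text{if $a$ is odd.}\end{cases}
\end{align*}
Here $s_k$ is the dimension of the space of elliptic cusp forms of weight $k$, and by convention $s_2=-1$, $S[2]=-\Ll-1$, and $S[0,3]=-\Ll^3-\Ll^2-\Ll-1$. For local systems of weight at most $18$, the cusp forms that occur are those of \eqref{eq-list} and two Saito--Kurokawa lifts (see \cite[Chapter~9]{CL}), which give
\[
S[0,10]=S[18]+\Ll^8+\Ll^9,\qquad S[0,12]=S[22]+\Ll^{10}+\Ll^{11}.
\]
So these Euler characteristics lie in $R$. In weight less than $10$ they lie in $\Z[\Ll]$.

Branching rules now give the Euler characteristics on the loci of products in $\Aa_2$ and $\Aa_3$; see \cite{BvdG,Pet13}. In weight at most $18$ they lie in $R$, since at most one factor can carry a local system of weight $10$ or more. The complements of these loci are the Torelli images of $\Mm_2$ and $\Mm_3$. In even weight the automorphism $-1$ acts trivially, so the image has the same cohomology as $\Mm_g$. We thus know $e_c(\Mm_2,\V_{a,b})$, which vanishes in odd weight because of the hyperelliptic involution, and we have explicit $\gamma_\lambda\in R$ with
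\begin{equation}\label{eq-torelli}
e_c(\Aa_3,\V_\lambda)=e_\lambda+\gamma_\lambda\qquad\text{for even }|\lambda|\le16.
\end{equation}

By \cite{Get95,Get99} and Lemma~\ref{lem-rt}, we also know $e_{c,\mu}(\Mm_{g,m})$ for $g\le2$. Put
\[
\Bb_n=\Mmb_{3,n}\setminus\Mrt_{3,n}.
\]
Each stratum of $\Bb_n$ is a finite quotient of a product of spaces $\Mm_{g,m}$ with $g\le2$ and $m\le n+6-2g$. Summing over the strata, for instance with \cite[Theorem~8.13]{GK}, gives $e_{c,\mu}(\Bb_n)$. For $n\le16$ this is an explicit element of $R$. Indeed, only local systems of weight at most $18$ contribute. A factor contributes something outside $\Z[\Ll]$ only if its dimension is at least $11$, and a stratum of dimension at most $21$ has at most one such factor.

\subsection{Duality for a single local system}
Let the $a_{\mu,\nu}$ be as in \eqref{eq-rt} for $g=3$. For partitions $\lambda$ of $n\le16$ with at most three parts, define $\beta_\lambda\in R$ recursively by
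\begin{equation}\label{eq-beta}
(-1)^n\beta_\lambda+\sum_{|\nu|<n}a_{\lambda',\nu}\,\beta_\nu=e_{c,\lambda'}(\Bb_n).
\end{equation}
These classes are explicit: their definition involves no cohomology of $\Mm_3$. Put
\[
x_\lambda=e_\lambda+\beta_\lambda.
\]

\begin{prop}\label{prop-dual}
Assume Conjecture~\ref{conj}. For $|\lambda|\le16$, the class $x_\lambda$ is a $(|\lambda|+6)$-symmetric element of $R$. For $|\lambda|\le14$, it lies in $R'$.
\end{prop}

\begin{proof}
Let $n=|\lambda|$. Adding \eqref{eq-beta} to \eqref{eq-rt} with $\mu=\lambda'$ gives
\[
(-1)^nx_\lambda+\sum_{|\nu|<n}a_{\lambda',\nu}\,x_\nu=e_{c,\lambda'}(\Mmb_{3,n}).
\]
The right-hand side has the stated properties by Lemma~\ref{lem-shape}. Each term of the sum has them by Lemma~\ref{lem-rt} and induction on $n$.
\end{proof}

\section{Nine linear relations}

\subsection{Traces of Frobenius}\label{sec-traces}
The Lefschetz trace formula, with \cite[Corollary~3.2]{BvdG} for the comparison with characteristic zero, gives
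\begin{equation}\label{eq-trace}
\Tr(F_q,e_\lambda)=\sum_{C}\frac{\Tr(F_q,(\V_\lambda)_C)}{\#\Aut_{\F_q}(C)}.
\end{equation}
The sum runs over the isomorphism classes of smooth curves of genus three over $\F_q$, and each numerator depends only on the zeta function of $C$. By the \emph{count over $\F_q$} we mean the list of these zeta functions with their weighted frequencies. The counts for $q\le13$ are among those made by Bergstr\"om, Faber, and van der Geer \cite[Section~8]{BFvdG}.

The traces of $F_q$ on the representations \eqref{eq-list} are also known for $q\le13$; see \cite{FvdG,CL}. Hence so is $\Tr(F_q,x_\lambda)$. Our proofs of independence use only the following traces of $F_p$, which are Hecke eigenvalues.
{\small
\[
\begin{array}{l|rrrrrr}
p&2&3&5&7&11&13\\\hline
S[12]&-24&252&4830&-16744&534612&-577738\\
S[16]&216&-3348&52110&2822456&20586852&-190073338\\
S[18]&-528&-4284&-1025850&3225992&-753618228&2541064526\\
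S[20]&456&50652&-2377410&-16917544\\
S[22]&-288&-128844&21640950&-768078808\\
S[6,8]&0&-27000\\
S[4,10]&-1680&55080\\
S[8,8]&1344&-6408\\
S[12,6]&-240&68040&14765100
\end{array}
\]}%
If $F_p$ has trace $a$ on $S[k]$, then $F_{p^2}$ and $F_{p^3}$ have traces $a^2-2p^{k-1}$ and $a^3-3ap^{k-1}$.

\subsection{Independence}

\begin{prop}\label{prop-indep}
Let $d\le20$. The $d$-symmetric elements of $R'$ with weights in $[d-5,d+5]$ form a group of rank at most $9$. Such an element is determined by the traces of $F_q$ for $q=2,3,4,5,7,8,9,11,13$.
\end{prop}

\begin{proof}
Let $u$ be such an element. Put $\tilde u=u$ if $d$ is even and $\tilde u=(1+\Ll)u$ if $d$ is odd. Then $\tilde u\in R'$ is $2m$-symmetric with $m\le10$. If $\Ll^k\phi$ occurs in $\tilde u$ with $\phi\ne1$, then so does $\Ll^{2m-k-w(\phi)}\phi$. Both exponents are positive, so $w(\phi)\le18$, and $\phi$ is $S[12]$, $S[16]$, or $S[18]$.

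Consider the $0$-symmetric classes
\[
v=(1+\Ll)^2\,\Ll^{-1},\qquad f_k=(1+\Ll)\,\Ll^{-k/2}S[k].
\]
A Laurent polynomial with $P(\Ll)=P(\Ll^{-1})$ is a polynomial in $v$, and one with $P(\Ll)=\Ll P(\Ll^{-1})$ is $1+\Ll$ times a polynomial in $v$. The symmetry of $\tilde u$ therefore gives
\begin{equation}\label{eq-form}
\Ll^{-m}\tilde u=P_0(v)+P_{12}(v)f_{12}+P_{16}(v)f_{16}+P_{18}(v)f_{18}.
\end{equation}
The bound on the weights gives $\deg P_{12}\le2$. The condition $\tilde u\in R'$ gives $\deg P_k\le m-1-k/2$ for $k>0$, so $\deg P_{16}\le1$ and $P_{18}$ is constant. If $d$ is even, the bound on the weights gives $\deg P_0\le2$. If $d$ is odd, it gives $\deg P_0\le3$, and the factor $1+\Ll$ forces $P_0(0)=0$. Thus \eqref{eq-form} is a combination of nine classes, namely
\[
f_{12},\quad vf_{12},\quad v^2f_{12},\quad f_{16},\quad vf_{16},\quad f_{18},
\]
together with $1,v,v^2$ if $d$ is even, or $v,v^2,v^3$ if $d$ is odd.

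Taking traces, we view these classes as functions on the nine values of $q$. It suffices to show that their reductions modulo $17$ span $\F_{17}^9$. The reductions are as follows.
\[
\begin{array}{c|rr|rr|rr|rrr}
q&2&9&4&13&5&7&3&8&11\\\hline
v&13&13&2&2&14&14&11&8&10\\
f_{12}&1&13&5&4&6&16&6&10&11\\
f_{16}&2&9&1&13&4&7&13&5&8\\
f_{18}&7&16&9&7&16&10&0&12&0
\end{array}
\]
Substitution shows that in every column
\begin{align*}
(10v^2+12v+15)f_{12}+(3v+13)f_{16}-2f_{18}&\equiv12v^3+2v^2+6v+8,\\
(3v^2+13v+8)f_{12}+4f_{16}+f_{18}&\equiv2v^4+3v^3-v^2+4,\\
(5v^2+v+7)f_{12}+f_{16}&\equiv v^5+8v^4+11v^3+5v^2+v+12.
\end{align*}
By the first congruence, the span contains $1,v,v^2,v^3$ for either parity of $d$. By the other two, it contains $v^4$ and $v^5$. As $v$ takes six values, the span contains every function that is constant on each of the pairs $\{2,9\}$, $\{4,13\}$, $\{5,7\}$. Finally, $f_{12}$ separates the two members of each pair, and a quadratic polynomial in $v$ can be given arbitrary values on the three pairs. So the functions $P_{12}(v)f_{12}$ supply the three remaining dimensions.
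\end{proof}

\section{The cohomology of $\Mmb_{3,n}$ for $n\le14$}

\begin{thm}[{\emph{cf.}~\cite[Theorem~7.3]{BF}}]\label{thm-M}
Assume Conjecture~\ref{conj}. The counts over $\F_q$ for $q\le13$ determine $e_c(\Mm_3,\V_\lambda)$ for each $\lambda$ with $|\lambda|\le14$, through an explicit linear system in at most nine unknowns. They therefore determine $e_{c,\mu}(\Mm_{3,n})$ and $e_{c,\mu}(\Mmb_{3,n})$ for all partitions $\mu$ of $n\le14$.
\end{thm}

\begin{proof}
Let $n=|\lambda|$ and $d=n+6$, and let $h$ be the part of $x_\lambda=e_\lambda+\beta_\lambda$ of weight at least $n+12$. By \eqref{eq-deligne}, the only group $H^i_c(\Mm_3,\V_\lambda)$ that can contribute to $h$ is the one with $i=12$. It is a twist of the monodromy coinvariants of $\V_\lambda$, so it equals $\Ll^6$ if $\lambda=0$ and vanishes otherwise. Hence $h$ can be read off from $\beta_\lambda$.

By Proposition~\ref{prop-dual}, the part of $x_\lambda$ of weight at most $n$ is $\Ll^dh^\vee$, and
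\[
u=x_\lambda-h-\Ll^dh^\vee
\]
is a $d$-symmetric element of $R'$ with weights in $[d-5,d+5]$. Its traces for $q\le13$ are known by Section~\ref{sec-traces}. By Proposition~\ref{prop-indep} they determine $u$, and hence $e_\lambda$.

Lemma~\ref{lem-rt} now gives $e_{c,\mu}(\Mm_{3,n})$ and $e_{c,\mu}(\Mrt_{3,n})$. Adding $e_{c,\mu}(\Bb_n)$ to the latter gives $e_{c,\mu}(\Mmb_{3,n})$.
\end{proof}

By purity, this determines the semisimplification of every $H^i(\Mmb_{3,n})$ for $n\le14$, with its action of $\s_n$.

\begin{rmk}
The classes in \eqref{eq-form} are also separated by their Hodge--Tate weights. Substitute $y$ for $\Ll$ and $1+y^{k-1}$ for $S[k]$, and put $c_j=y^j+y^{-j}$. The six classes involving the $f_k$ then have the same span as
\[
c_6+c_5,\quad c_7+c_4,\quad c_8+c_3,\quad c_8+c_7,\quad c_9+c_6,\quad c_9+c_8,
\]
and these are independent modulo $1,c_1,c_2,c_3$. So in Theorem~\ref{thm-M} the counts could be replaced altogether by the equivariant holomorphic Euler characteristics $\chi(\Mmb_{3,n},\Omega^p)$. We have not attempted to compute these.
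\end{rmk}

\section{Local systems on $\Aa_3$}

Two more results are needed in weight $16$. The first is Borel's vanishing theorem \cite{Bor}, in the range given in \cite[Theorem~2]{Tsh}: if $\lambda\ne0$, then $H^i(\Aa_3,\V_\lambda)=0$ for $i\le2$. The second is the theorem of Faltings and Chai \cite[Theorem~VI.5.5]{FC}: every Hodge--Tate weight of $H^i_c(\Aa_3,\V_\lambda)$ is the sum of a subset of $\{\lambda_3+1,\lambda_2+2,\lambda_1+3\}$.

\begin{thm}[{\emph{cf.}~\cite[Theorem~6.2]{BF}}]\label{thm-A}
Assume Conjecture~\ref{conj}. The counts over $\F_q$ for $q\le13$ determine $e_c(\Aa_3,\V_\lambda)$ for all $\lambda$ with $|\lambda|\le16$. For $|\lambda|=16$ there are at most four unknowns, and the counts for $q=2,3,5,7$ suffice.
\end{thm}

\begin{proof}
The Euler characteristic vanishes in odd weight. In even weight at most $14$, apply Theorem~\ref{thm-M} and \eqref{eq-torelli}. So let $|\lambda|=16$. We have to find the class
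\[
x_\lambda=e_c(\Aa_3,\V_\lambda)+\beta_\lambda-\gamma_\lambda,
\]
which is a $22$-symmetric element of $R$ by Proposition~\ref{prop-dual}.

By Borel's theorem and duality, $H^i_c(\Aa_3,\V_\lambda)=0$ for $i\ge10$. So by \eqref{eq-deligne}, the weights of $e_c(\Aa_3,\V_\lambda)$ are at most $25$. We therefore know the part of $x_\lambda$ of weight greater than $25$, and by symmetry the part of weight less than $19$.

Put $r=\lambda_3+1$ and $s=\lambda_2+2$, so that $0<r<s<22-r-s$, and let
\[
T_\lambda=\{r,\ s,\ \min(r+s,22-r-s)\}.
\]
For $W=\Ll^k\phi$, let $T(W)$ be the set of non-zero numbers $\min(j,22-j)$, where $j$ runs over the Hodge--Tate weights of $W$. By the Faltings--Chai theorem, $W$ can occur in $e_c(\Aa_3,\V_\lambda)$ only if $T(W)\subset T_\lambda$. For every other $W$ we know the multiplicity in $x_\lambda$.

Put $\widehat W=(1+\Ll^{22-w})W$ if $W$ has weight $w<22$, and $\widehat W=W$ if $w=22$. The unknown part of $x_\lambda$ is then a combination of the $\widehat W$ with $19\le w\le22$ and $T(W)\subset T_\lambda$. The table lists all $W$ of these weights, except for $\Ll S[6,8]$, whose set $\{1,2,7,8\}$ is too large. It also gives the values of $\Tr(F_p,\widehat W)$ modulo $29$ that we need.
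\[
\begin{array}{l|l|rrrr}
W&T(W)&p=2&3&5&7\\\hline
\Ll^4S[12]&4,7&24&4&8\\
\Ll^2S[16]&2,5&4&1&4\\
\Ll S[18]&1,4&8&5&3&3\\
S[20]&3&15&11&13&10\\
S[6,8]&3,6,9&0&1\\\hline
\Ll^{10}&10&16&21&27&11\\\hline
\Ll^5S[12]&5,6&16&10&24\\
\Ll^3S[16]&3,4&22&17&12&7\\
\Ll^2S[18]&2,3&15&27&9&16\\
\Ll S[20]&1,2&10&13&10&5\\
S[22]&1&6&12&27&26\\
S[4,10]&1,8,9&6&7\\
S[8,8]&1,6,7&1&4\\
S[12,6]&1,4,5&5&24&8\\\hline
\Ll^{11}&11&18&15&13&23\\
\Sym^2S[12]&11&7&8&11&11
\end{array}
\]
Each of the thirty sets $T_\lambda$ selects a family of rows, and every such family is contained in one of the fourteen below. For each of these we give the number $N$ of rows and the determinant modulo $29$ of their first $N$ columns of traces.
\[
\begin{array}{l|c|r}
T_\lambda&N&\det\\\hline
1,2,3&4&15\\
1,3,4&4&15\\
1,4,5&3&12\\
1,5,6&2&16\\
1,6,7&2&12\\
1,8,9&2&28\\
1,10,11&4&27
\end{array}
\qquad\qquad
\begin{array}{l|c|r}
T_\lambda&N&\det\\\hline
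2,3,5&3&12\\
3,4,7&3&16\\
3,6,9&2&15\\
3,7,10&2&23\\
3,8,11&3&13\\
4,7,11&3&14\\
5,6,11&3&1
\end{array}
\]
No determinant vanishes. Hence the traces of $F_2$, $F_3$, $F_5$, and $F_7$ on $x_\lambda$ determine the remaining multiplicities.
\end{proof}

\begin{exa}
For $\lambda=(14,2,0)$ we have $T_\lambda=\{1,4,5\}$. The unknowns are the multiplicities of $\Ll S[18]$, $S[22]$, and $S[12,6]$, and the curves over $\F_2$, $\F_3$, and $\F_5$ determine them. In \cite[Example~6.1]{BF} this case takes twelve equations in twelve unknowns.
\end{exa}

\begin{rmk}
In \cite[Theorem~6.2]{BF} the outcome for $\Aa_3$ is recorded by saying that it agrees with the closed formula of \cite[Conjecture~7.1]{BFvdG}, given the expected description of the cusp form for $\lambda=(8,4,4)$. Once the Euler characteristics have been determined, this is a comparison of explicit elements of $R$, which we do not repeat. The closed formula has since been proved for all $\lambda$ in \cite{Tai}.
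\end{rmk}

\end{document}
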